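\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tpi}{\widetilde{\pi}^{\mathrm{ab}}_1}
\DeclareMathOperator{\Spec}{Spec}
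\DeclareMathOperator{\divf}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Zero-cycles and class field theory on normal proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be an integral scheme which is proper over $\Z$ and regular in
codimension one. We show that the Levine--Weibel Chow group of 0-cycles on $X$
describes the abelian \'etale covers of the regular locus. Ghosh and Krishna
proved this for projective schemes over a finite field which have isolated
singularities or satisfy $R_3$ and $S_4$. We require no such condition, no
projectivity and no base field. The proof passes through a result in every
rank: Frobenius polynomials on the regular locus come from an $\ell$-adic
representation as soon as they do so on its complete curves.
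\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Motivation}
Unramified class field theory recovers the abelian \'etale covers of a regular
proper scheme over $\Z$ from its 0-cycles. It is due to Lang, Bloch, Kato and
Saito (see \cite{Bloch}, \cite{KS1}, \cite{Saito} and \cite{KS2}). The regular
locus of a normal proper scheme can have more covers than the scheme itself,
and these can be wildly ramified along the exceptional divisors of a blow-up.
One would like to know whether 0-cycles still detect all of them. We shall
show that they do.

\subsection{Class field theory for $R_1$-schemes}
Let $X$ be an integral scheme of finite type over $\Z$. We write $X^o$ for its
regular locus and $\CH^{LW}_0(X)$ for its Levine--Weibel Chow group of
0-cycles \cite{LW} (see \S\ref{sec:Cartier}). Over a finite field, a
superscript $0$ denotes the kernel of the degree map. Our starting point is
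the main result of Ghosh and Krishna.

\begin{thm}[{\cite[Theorem~1.2]{GK}}]\label{thm:GK}
Let $X$ be an integral projective scheme over a finite field, regular in
codimension one. Frobenius elements define a surjection
$\CH^{LW}_0(X)^0\to\pi_1^{\ab}(X^o)^0$. It is an isomorphism of finite groups
if $X$ has isolated singularities, or if $X$ satisfies Serre's conditions
$R_3$ and $S_4$.
\end{thm}

For a connected scheme $U$, let $\tpi(U)$ be the quotient of $\pi_1^{\ab}(U)$
by the closed subgroup generated by the complex conjugations at the points of
$U(\R)$. It equals $\pi_1^{\ab}(U)$ in positive characteristic. We prove the
following.

\begin{thm}\label{thm:Main-1}
Let $X$ be an integral scheme of positive dimension which is proper over $\Z$
and regular in codimension one. Sending a regular closed point to its
Frobenius element defines a homomorphism
\[
\phi_X\colon \CH^{LW}_0(X)\to\tpi(X^o).
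\]
\begin{enumerate}
\item If $X$ has positive characteristic, then $\phi_X$ is injective and
induces an isomorphism of finite groups
$\CH^{LW}_0(X)^0\xrightarrow{\cong}\pi_1^{\ab}(X^o)^0$.
\item If $X$ is flat over $\Z$, then $\phi_X$ is an isomorphism of finite
groups.
\end{enumerate}
\end{thm}

Regularity in codimension one cannot be omitted (see \S\ref{sec:Nec}).

For a general projective $R_1$-scheme over a finite field,
\cite[Theorem~1.3]{GK} gives the isomorphism modulo integers prime to the
characteristic. A reciprocity isomorphism for such schemes was stated in the
earlier preprint \cite{Krishna}. Gupta, Krishna and Rathore \cite{GKR} also
announce a class field theory with singularities, as an application of their
work on quasi-projective $R_1$-schemes over a field. We therefore claim no
priority for the projective case of (1), although our proof is independent of
these works. To our knowledge, the theorem is new for singular proper schemes
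which are not projective, and for singular schemes which are flat over $\Z$.

\subsection{Zero-cycles modulo complete curves}
By a \emph{complete curve} we mean a connected regular scheme of dimension one
which is proper over $\Z$. It is either a smooth projective curve over a
finite field or the spectrum of the ring of integers of a number field. For
$U$ of finite type over $\Z$, let $\CH^c_0(U)$ be the quotient of the group of
0-cycles $\sZ_0(U)$ by the cycles $\nu_*\divf(f)$. Here $\nu\colon C\to U$ is
any morphism from a complete curve and $f$ is a nonzero rational function on
$C$. If $U$ is connected, the classical reciprocity law gives a map
$\phi_U\colon\CH^c_0(U)\to\tpi(U)$.

We call an open subscheme \emph{big} if its complement has codimension at
least two.

\begin{defn}\label{defn:AC}
A connected regular scheme $U$ of finite type over $\Z$ and of positive
dimension is \emph{almost complete} in either of the following cases.
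\begin{enumerate}
\item[(a)] $U$ is a scheme over a finite field, and $H^0(U,L)$ is finite for
every line bundle $L$ on $U$.
\item[(b)] $U$ is a big open subscheme of an integral scheme which is proper
and flat over $\Z$.
\end{enumerate}
\end{defn}

The scheme $X^o$ in Theorem~\ref{thm:Main-1} is almost complete (see
Lemma~\ref{lem:AC}).

\begin{thm}\label{thm:Main-2}
Let $U$ be almost complete. In case {\rm(a)}, the map $\phi_U$ is injective
and induces an isomorphism of finite groups
$\CH^c_0(U)^0\cong\pi_1^{\ab}(U)^0$. In case {\rm(b)}, the map $\phi_U$ is an
isomorphism of finite groups.
\end{thm}

The class groups of Wiesend \cite{W2}, Kerz--Schmidt \cite{KeSc} and
Kerz--Saito \cite{KeSa} use all curves on $U$, together with data at their
points at infinity. Theorem~\ref{thm:Main-2} uses only the curves which have
no points at infinity. It will also yield the moving lemma
$\CH^c_0(X^o)\cong\CH^{LW}_0(X)$ for every $X$ as in
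Theorem~\ref{thm:Main-1}.

\subsection{Representations of higher rank}\label{sec:Rank}
Let $\Lambda$ be a finite extension of $\Q_\ell$ with ring of integers $\fo$
and maximal ideal $\fm$. Let $T$ be a connected scheme of finite type over
$\Z$. A \emph{system of rank $r$} on $T$ is a family $\Phi=(\Phi_x)$ of monic
polynomials of degree $r$ in $\fo[t]$ with unit constant term, indexed by the
closed points of $T$. If $\F$ is a finite field and $y\in T(\F)$ is centred at
$x$, we let $\Phi_y$ be the monic polynomial whose roots are the
$[\F:k(x)]$-th powers of the roots of $\Phi_x$. This defines the pull-back of
a system along any morphism.

We call $\Phi$ \emph{effective} if there is a continuous representation $\rho$
of $\pi_1(T)$ over a finite extension of $\Lambda$ such that
$\det(t-\rho(F_x))=\Phi_x$ for all $x$, where $F_x$ is the Frobenius element.

\begin{thm}\label{thm:Main-3}
Let $U$ be almost complete, and let $\ell$ be a prime different from the
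characteristic of its function field. A system on $U$ is effective if and only
if its pull-back to every complete curve mapping to $U$ is effective.
\end{thm}

The closest earlier result is Drinfeld's criterion
\cite[Theorem~2.5]{Drinfeld} for regular schemes over $\Z[1/\ell]$. It asks
for effectivity on all curves, and for tameness at infinity after a dominant
\'etale base change. Theorem~\ref{thm:Main-3} assumes nothing about incomplete
curves and has no hypothesis on ramification.

\subsection{Overview of proofs}
Theorem~\ref{thm:GK} is deduced in \cite{GK} from the case of surfaces by
Lefschetz theorems, which are the source of its extra conditions. We use no
Lefschetz theorem. Instead, we adapt the method of Wiesend \cite{W1}, as
developed in \cite{KeSc} and \cite{Drinfeld}, so that it runs on complete
curves alone.

The main difficulty is to find enough such curves when $X$ is not projective.
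Over $\mathbb C$ there may be none, since there are normal proper surfaces
with trivial Picard group \cite{Schroer}. In \S\ref{sec:Neg}, we construct a
projective compactification whose boundary is negative on surface sections.
The first step resembles the use of test ideals in \cite{Mustata}, and the
second resembles Laufer's construction of the fundamental cycle \cite{Laufer}.
In \S\ref{sec:Curves}, we contract this boundary following Artin \cite{Artin}
and Keel \cite{Keel}. We obtain complete curves with prescribed tangents, and
a family of them which covers a dense open subset. In the flat case, the
curves come from Moret-Bailly's refinement \cite{MB} of Rumely's theorem.

We prove Theorem~\ref{thm:Main-3} in \S\ref{sec:Glue}, and
Theorems~\ref{thm:Main-2} and~\ref{thm:Main-1} in \S\ref{sec:CFT}. In both
sections, case (b) uses case (a) for the fibres over $\Z$.

\subsection{Notations}
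All schemes are separated. The letter $d$ denotes the dimension of $U$ or $X$,
and $\F$ denotes a variable finite field. Cases (a) and (b) always refer to
Definition~\ref{defn:AC}. We omit base points from fundamental groups. The
Chebotarev theorem means the density of the Frobenius classes in $\pi_1(T)$,
for $T$ normal, connected, of positive dimension and of finite type over $\Z$.

For a complete curve $C$, classical class field theory identifies $\tpi(C)$
with the profinite completion of $\Pic(C)$. The latter group is finite in the
flat case, and has finite degree zero part otherwise. An almost complete
scheme of dimension one is a complete curve. Our theorems therefore hold for
$d=1$, and we assume $d\ge2$ in their proofs.

\section{Compactifications with negative boundary}\label{sec:Neg}
In this section, we work over a finite field $k$ of characteristic $p$. Our
goal is Proposition~\ref{prop:Neg}, which turns the finiteness condition in
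Definition~\ref{defn:AC} into a numerical property of a compactification.

\subsection{Reduction to quasi-projective schemes}

\begin{lem}\label{lem:AC}
\begin{enumerate}
\item A regular big open subscheme $U$ of an integral proper $k$-scheme $X$ of
positive dimension is almost complete.
\item If a $k$-scheme $U$ is almost complete, then every nonempty affine open
subscheme of $U$ lies in a quasi-projective almost complete open subscheme.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may assume that $X$ is normal. If $D$ is a divisor on $U$ with
closure $\overline D$, then $H^0(U,\sO(D))=H^0(X,\sO(\overline D))$, which is
finite.

For (2), Chow's lemma in the form \cite[Corollaire~5.7.14]{RG} gives a proper
birational morphism $U'\to U$ from an integral quasi-projective scheme which
is an isomorphism over the given affine open. As $U$ is normal, the largest
open $V$ over which it is an isomorphism is big. Every line bundle on $V$
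extends to the regular scheme $U$, and the extension has the same sections.
\end{proof}

For the rest of this section, $U$ is quasi-projective and almost complete.
After replacing $k$ by the field $H^0(U,\sO_U)$, we assume that $U$ is
geometrically connected. A \emph{compactification} of $U$ is a normal integral
projective $k$-scheme $Y$ containing $U$ as a dense open subscheme. A
\emph{boundary divisor} is a prime divisor contained in $Y\setminus U$.

\subsection{The boundary part of a hypersurface section}
Fix a very ample line bundle $H$ on $U$ and put $R_m=H^0(U,H^m)$. For $m\ge1$,
this finite-dimensional space defines an immersion of $U$ into a projective
space. Let $Y_m$ be the normalization of the closure of $U$, and let $P_m$ be
the pull-back of $\sO(1)$. Then $Y_m$ is a compactification, $P_m$ is ample,
and
\[
R_m=H^0(Y_m,P_m),\qquad H^0(Y_m,jP_m)\subset R_{jm}.
\]
These constructions commute with extension of scalars to $\overline k$. In the
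next lemma, we make this extension without changing the notation.

\begin{lem}\label{lem:Frob}
There is an integer $c\ge1$ with the following property. For every nonempty
finite set $\Sigma$ of closed points of $U$, there is $g\in R_c$ with no zero
in $\Sigma$ such that
\[
g^jR_{jm}\subset H^0(Y_{m+c},\,jP_{m+c})\quad\text{for all } j,m\ge1 .
\]
\end{lem}
\begin{proof}
Choose $c_0\ge1$ such that $\omega_U^{-1}\otimes H^{c_0-d-1}$ is globally
generated, and set $c=c_0+d$. Choose $x_0,\dots,x_d\in R_1$ such that $x_0$
has no zero in $\Sigma$ and the functions $t_i=x_i/x_0$, $1\le i\le d$, are
\'etale coordinates at every point of $\Sigma$. Put $H_0=\divf(x_0)$ and
$dt=dt_1\wedge\dots\wedge dt_d$. Then $x_0^{d+1}dt$ is a regular section of
$\omega_U\otimes H^{d+1}$ whose divisor $J$ misses $\Sigma$. By the choice of
$c_0$, there is $g_0\in R_{c_0}$ with $\divf(g_0)\ge J$ and no zero in
$\Sigma$. We take $g=g_0x_0^d$.

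Let $q=p^e$ and $s\in R_{qm}$. The $t_i$ form a $p$-basis of the function
field, so we can write
\[
f:=s/x_0^{qm}=\sum_{\alpha\in\{0,\dots,q-1\}^d}f_\alpha^q\,t^\alpha .
\]
The $e$-th iterate of the Cartier operator sends
$f\prod_it_i^{q-1-\alpha_i}\,dt$ to $f_\alpha\,dt$. It sends $\omega_U(qD)$
into $\omega_U(D)$ for every divisor $D$, because $U$ is smooth. The first of
these two forms has poles bounded by $q(m+d+1)H_0$. Hence the second has poles
bounded by $(m+d+1)H_0$. Since $\divf(dt)=J-(d+1)H_0$, this says that
$\divf(f_\alpha)\ge-J-mH_0$. Thus $s_\alpha=g_0x_0^mf_\alpha$ lies in
$R_{m+c_0}$, and
\[
g^qs=\sum_\alpha s_\alpha^q\cdot x_0^{dq}t^\alpha .
\]
Here $x_0^{dq}t^\alpha$ is a monomial of degree $dq$ in the $x_i$. So every
summand is a product of $q$ elements of $R_{m+c}$. This proves the assertion
when $j$ is a power of $p$.

Now let $j$ be arbitrary and $0\ne s\in R_{jm}$. Write $q=aj+b$ with
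$0\le b<j$. We have shown that $(g^js)^a(gx_0^m)^b$ is a regular section on
$Y_{m+c}$. Hence $a\ord_E(g^js)+b\ord_E(gx_0^m)\ge0$ for every prime divisor
$E$ of $Y_{m+c}$. Letting $q\to\infty$ gives $\ord_E(g^js)\ge0$. We conclude
by normality.
\end{proof}

\begin{prop}\label{prop:Share}
For every $\eta>0$, there are a compactification $Y$ and a very ample divisor
$P$ on $Y$ with the following property. If $a\ge1$ and $F$ is an effective
Weil divisor supported on $Y\setminus U$ with $H^0(Y,aP-F)\ne0$, then
$P^{d-1}\cdot F\le\eta\,aP^d$.
\end{prop}
\begin{proof}
Choose $m$ such that $(m/M)^{d-1}\ge1-\eta$, where $M=m+c$. The property is
inherited by multiples of $P$, so it suffices to check it for
$(Y,P)=(Y_M,P_M)$. We may do so over $\overline k$.

Let $0\ne s\in H^0(Y,aP-F)$. After replacing $s$ by a power and $F$ by the
corresponding multiple, we may assume that $b=aM/m$ is an integer. Then
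$s\in R_{bm}$. Let $D\subset Y$ be the scheme-theoretic closure of the zero
scheme of $s|_U$, and put $\delta=P^{d-1}\cdot[D]$. Since $\divf(s)\ge[D]+F$,
it is enough to show that $\delta\ge(m/M)^{d-1}aP^d$.

Choose $g$ as in Lemma~\ref{lem:Frob}, not vanishing on any component of $D$.
It is a nonzerodivisor on $D\cap U$, which has no embedded points. For
$j\ge b$, the kernel of
\[
R_{jm}\to H^0(D,jP),\qquad u\mapsto (g^ju)|_D,
\]
is therefore contained in $sR_{(j-b)m}$. Putting $r(j)=\dim R_{jm}$, we get
\[
r(j)-r(j-b)\le\frac{\delta j^{d-1}}{(d-1)!}+O(j^{d-2}),
\quad\text{and hence}\quad
r(j)\le\frac{\delta j^d}{b\,d!}+O(j^{d-1}).
\]
On the other hand, $R_{jm}$ contains $H^0(Y,(jm/M)P)$ whenever $M$ divides
$j$. Comparing leading terms gives $\delta\ge b(m/M)^dP^d=(m/M)^{d-1}aP^d$.
\end{proof}

\subsection{Negative compactifications}
We call a compactification $Y$ \emph{negative} if it carries an ample divisor
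$P$ and an effective Cartier divisor $F$ such that $P^{d-2}\cdot F\cdot E<0$
for every boundary divisor $E$. Two elementary lemmas will be needed.

\begin{lem}\label{lem:Perturb}
Let $\pi\colon Y'\to Y$ be a surjective morphism of integral projective
$k$-schemes of dimension $d$. Let $P$ be ample on $Y$, and let $G$ be a
Cartier divisor on $Y'$ such that $-G$ is $\pi$-ample. Let $E\subset Y'$ be a
prime divisor such that either $\dim\pi(E)\le d-2$ or
$(\pi^*P)^{d-2}\cdot G\cdot E<0$. Then $P_\epsilon=\pi^*P-\epsilon G$ is ample
and $P_\epsilon^{d-2}\cdot G\cdot E<0$ for all small rational $\epsilon>0$.
\end{lem}
\begin{proof}
Ampleness is standard, and the second case follows by continuity. Suppose that
$n=\dim\pi(E)\le d-2$. We have
\[
-P_\epsilon^{d-2}\cdot G\cdot E=\sum_{j=0}^{d-2}\binom{d-2}{j}
\epsilon^{d-2-j}\,(\pi^*P)^j\cdot(-G)^{d-1-j}\cdot E .
\]
The terms with $j>n$ vanish. The term with $j=n$ is positive, because $-G$ is
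ample on the generic fibre of $E\to\pi(E)$. It dominates the others for small
$\epsilon$.
\end{proof}

\begin{lem}\label{lem:h0}
Let $E$ be an integral projective $k$-scheme of dimension $n\ge1$. Let $P$ be
the pull-back of $\sO(1)$ under a morphism $E\to\PP^N_k$ which is birational
onto its image. If $a\ge0$ is an integer and $L$ is a Cartier divisor with
$L\cdot P^{n-1}\le aP^n$, then $h^0(E,L)\le(a+1)^nP^n$.
\end{lem}
\begin{proof}
We may assume that $E$ is normal. Its geometric components are conjugate, so
we may work with one of them over $\overline k$. If $n=1$, then
$h^0(L)\le a\deg P+1\le(a+1)\deg P$.

If $n\ge2$, the pull-back $E'$ of a general hyperplane is irreducible,
generically reduced and birational onto its image, by Bertini's theorem. It is
reduced because it is a Cartier divisor on a normal scheme. As $P$ is nef, the
hypothesis gives $H^0(E,L-(a+1)P)=0$. By induction on $n$,
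\[
h^0(E,L)\le\sum_{i=0}^ah^0(E',L-iP)\le(a+1)\cdot(a+1)^{n-1}P^n. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:Neg}
The scheme $U$ has a negative compactification.
\end{prop}
\begin{proof}
Take $(Y,P)$ as in Proposition~\ref{prop:Share} with $\eta<1/d!$. Let
$E_1,\dots,E_s$ be the boundary divisors. We may assume that $s\ge1$. Write
$\deg F=P^{d-1}\cdot F$, and fix $a$ so large that
\begin{equation}\label{eqn:a}
h^0(Y,aP)>(a+1)^{d-1}\bigl(\eta\,aP^d+\max_i\deg E_i\bigr).
\end{equation}
Consider the effective integral combinations $F$ of the $E_i$ for which
\begin{equation}\label{eqn:greedy}
h^0(aP-F)>0\quad\text{and}\quad h^0(aP)-h^0(aP-F)\le(a+1)^{d-1}\deg F .
\end{equation}
The zero divisor is one of them. They are finite in number, since they satisfy
$\deg F\le\eta\,aP^d$. Let $F$ be a maximal one. Then
\begin{equation}\label{eqn:jump}
h^0(aP-F)-h^0(aP-F-E_i)>(a+1)^{d-1}\deg E_i\quad\text{for every } i.
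\end{equation}
Indeed, otherwise $F+E_i$ would satisfy the second condition in
\eqref{eqn:greedy}, and then also the first by \eqref{eqn:a}.

Let $\pi\colon Y'\to Y$ be the normalized blow-up of the ideal $\sO_Y(-F)$.
Write the inverse image ideal as $\sO_{Y'}(-G)$. Then $Y'$ is a
compactification, $G$ is effective and $-G$ is $\pi$-ample. Let $E_i'$ be the
strict transform of $E_i$. The restriction map
\[
H^0(Y,aP-F)\to H^0(E'_i,\,a\pi^*P-G)
\]
has kernel $H^0(Y,aP-F-E_i)$. So \eqref{eqn:jump} and Lemma~\ref{lem:h0} give
\[
(a\pi^*P-G)\cdot(\pi^*P)^{d-2}\cdot E_i'>a\deg E_i ,
\]
that is, $(\pi^*P)^{d-2}\cdot G\cdot E'_i<0$. Every other boundary divisor of
$Y'$ is $\pi$-exceptional. Lemma~\ref{lem:Perturb} now shows that $Y'$ is
negative.
\end{proof}

The next result uses only that $U$ is smooth and has a negative
compactification.

\begin{cor}\label{cor:L}
Let $Y$ be a negative compactification of $U$. Let $\pi\colon Y'\to Y$ be a
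generically finite surjection from a smooth connected projective $k$-scheme,
and let $E_1,\dots,E_s$ be the prime divisors in $\pi^{-1}(Y\setminus U)$.
Then there are an ample divisor $P'$ on $Y'$ and integers $b_i\ge0$ such that
$L=P'+\sum b_iE_i$ satisfies $P'^{d-2}\cdot L\cdot E_i=0$ for all $i$.
\end{cor}
\begin{proof}
Let $P$ and $F$ exhibit the negativity of $Y$. Since $\pi^*P$ is big, one of
its multiples is linearly equivalent to $A+G_0$ with $A$ ample and $G_0$
effective. For $N\gg0$, Lemma~\ref{lem:Perturb} applies to $G=N\pi^*F+G_0$ and
to every $E_i$. We get an ample $P'$ with $P'^{d-2}\cdot G\cdot E_i<0$ for all
$i$.

Put $q_{ij}=P'^{d-2}\cdot E_i\cdot E_j$, so that $q_{ij}\ge0$ for $i\ne j$.
Let $a_i$ be the coefficient of $E_i$ in $G$. Discarding the other components
of $G$ gives $\sum_jq_{ij}a_j<0$ for all $i$. In particular $a_i>0$. The
identity
\[
\sum_{i,j}q_{ij}a_ia_jx_ix_j=\sum_ia_i\Bigl(\sum_jq_{ij}a_j\Bigr)x_i^2
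-\sum_{i<j}q_{ij}a_ia_j(x_i-x_j)^2
\]
shows that $Q=(q_{ij})$ is negative definite.

Let $b\in\Q^s$ solve $(Qb)_i=-P'^{d-1}\cdot E_i$. Write $b=b^+-b^-$ with
$b^\pm\ge0$ of disjoint supports. Then
$0\ge b^-\cdot Qb\ge-b^-\cdot Qb^-$, which forces $b^-=0$. It remains to
multiply $P'$ and $b$ by a common denominator.
\end{proof}

\section{Complete curves on almost complete schemes}\label{sec:Curves}
In this section, we shall construct the curves on which the later arguments
run. We need single curves with prescribed behaviour at finitely many points,
and one family which dominates $U$.

\subsection{Contracting the boundary of a surface}
We use Keel's theorem \cite[Theorem~0.2]{Keel}. It says that a nef line bundle
$L$ on a projective scheme over a field of positive characteristic is
semi-ample if its restriction to $\mathbb E(L)$ is so. Here $\mathbb E(L)$ is
the reduced closure of the union of the positive-dimensional subvarieties on
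which $L$ is not big.

\begin{lem}\label{lem:Contract}
Let $S$ be a smooth connected projective surface over a field of
characteristic $p$, and $\Gamma\subset S$ a reduced divisor. Let $L$ be the
sum of an ample divisor and an effective divisor supported on $\Gamma$. Assume
that $L$ has degree zero on each component of $\Gamma$, and that
$(\Gamma,\sO(L)|_\Gamma)$ is obtained by base change from an algebraic
extension of $\F_p$. Then $S\setminus\Gamma$ is a big open subscheme of a
normal projective surface.
\end{lem}
\begin{proof}
The divisor $L$ has positive degree on every integral curve not contained in
$\Gamma$, and $L^2>0$. Thus $L$ is nef and $\mathbb E(L)=\Gamma$. A
numerically trivial line bundle on a projective curve over a finite field is
torsion. Hence $L|_\Gamma$ is torsion and $L$ is semi-ample. The associated
morphism onto a normal projective surface is birational and contracts exactly
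$\Gamma$. By Zariski's main theorem, it is an open immersion on
$S\setminus\Gamma$.
\end{proof}

\subsection{The approximation theorem}
Let us recall a special case of \cite[Th\'eor\`eme~1.3]{MB}. Let $K'$ be a
number field, and let $\Sigma$ be a finite set of places which omits at least
one archimedean place. Let $R\subset K'$ be the ring of elements integral at
the finite places outside $\Sigma$. Let $T$ be an irreducible scheme of finite
type over $R$ which surjects onto $\Spec R$ and has smooth, geometrically
irreducible generic fibre. For $w\in\Sigma$, let $\Omega_w\subset T(K'_w)$ be
nonempty and open. Then there is a finite extension $M/K'$ in which all
$w\in\Sigma$ split completely, together with a point of $T$ over the integral
closure of $R$ in $M$ whose image under every $K'$-embedding $M\to K'_w$ lies
in $\Omega_w$.

\begin{prop}\label{prop:Approx}
Let $U$ be almost complete. Let $x_1,\dots,x_s$ be distinct closed points in
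an affine open of $U$, and let $l_i$ be a line in the Zariski tangent space at
$x_i$. Then there are a complete curve $C$, a morphism $\nu\colon C\to U$ and
closed points $c_i\in C$ over $x_i$ such that $k(c_i)=k(x_i)$ and the tangent
map at $c_i$ has image $l_i$.

In case {\rm(b)}, one can also require $\nu(C(\R))$ to meet a given nonempty
open subset of $U(\R)$.
\end{prop}
\begin{proof}
\textbf{Case (a).} By Lemma~\ref{lem:AC} and Proposition~\ref{prop:Neg}, it
suffices to treat a smooth geometrically connected $k$-scheme $U$ which has a
negative compactification $Y$, with divisors $P$ and $F$. We do this by
induction on $d\ge2$. If $d=2$, we first apply Corollary~\ref{cor:L} and
Lemma~\ref{lem:Contract} to a resolution of $Y$ which is an isomorphism over
$U$. This lets us assume that $Y\setminus U$ is finite and $F=0$.

Embed $Y$ by a multiple of $P$. By Poonen's Bertini theorem with Taylor
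conditions \cite[Theorem~1.2]{Poonen}, the hypersurfaces $Z$ over $k$ with the
following property have positive density.
\begin{enumerate}
\item $U\cap Z$ is smooth of dimension $d-1$, it contains each $x_i$, and its
tangent space there contains $l_i$. Moreover, $Z$ misses the isolated points
of $Y\setminus U$.
\end{enumerate}
By \cite[Theorem~1.1, Corollary~1.4 and Lemma~3.1]{CP}, each of the following
properties holds with density one.
\begin{enumerate}\setcounter{enumi}{1}
\item $Y\cap Z$ is geometrically irreducible.
\item $Z$ contains no positive-dimensional component of $Y\setminus U$ or of
$F$.
\item If $d\ge3$, then $E\cap Z$ is irreducible for every boundary divisor
$E$.
\end{enumerate}
Choose $Z$ with all four properties. If $d=2$, we take $C=Y\cap Z$.

If $d\ge3$, the normalization $Y_1$ of $(Y\cap Z)_{\rm red}$ is a
compactification of $U\cap Z$, and $F$ pulls back to an effective Cartier
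divisor on it. Let $E_1$ be a boundary divisor of $Y_1$. By (3) and (4), its
push-forward to $Y$ is a positive rational multiple of the cycle $Z\cdot E$
for some boundary divisor $E$ of $Y$. Hence $P^{d-3}\cdot F\cdot E_1<0$. So
$Y_1$ is negative, and the induction hypothesis applies to $U\cap Z$.

\textbf{Case (b).} Let $U$ be big in the proper flat scheme $X$, which we may
take to be normal. Let $K$ be the algebraic closure of $\Q$ in its function
field. The closed fibres of $X\to\Spec\sO_K$ are nonempty divisors. Hence
$U\to\Spec\sO_K$ is surjective. Its generic fibre $U_K$ is smooth and
geometrically irreducible.

Let $p_i$ be the residue characteristic of $x_i$. By prime avoidance, we can
lift a basis of the annihilator of $l_i$ to elements $t_1,\dots,t_{d-1}$ of
$\sO_{U,x_i}$ such that $p_i,t_1,\dots,t_{d-1}$ is a system of parameters. The
completion of $\sO_{U,x_i}/(t_1,\dots,t_{d-1})$ is then the ring of integers
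of a finite extension $K_i$ of $\Q_{p_i}$. We obtain a point
$y_i\in U(\sO_{K_i})$. Let $\Omega_i\subset U_K(K_i)$ be the open set of
integral points congruent to $y_i$ modulo the square of the maximal ideal. If
an open subset of $U(\R)$ is given, we add $K_0=\R$, with a real embedding of
$K$ for which this subset cuts out a nonempty $\Omega_0\subset U_K(\R)$.

By weak approximation and Krasner's lemma, there is a finite extension $K'/K$
with distinct places $w_i$ such that $K'_{w_i}\cong K_i$ over $K$. Taking its
degree large, we ensure that it has a further archimedean place. We apply
Moret-Bailly's theorem to the base change of $U$, with $\Sigma=\{w_i\}$. For
$i\ge1$, the set $\Omega_i$ consists of integral points. So the resulting
point extends to a morphism $\Spec\sO_M\to U$. Any places $c_i$ of $M$ above
the finite places $w_i$ have the required properties.
\end{proof}

\subsection{A dominant family}

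\begin{prop}\label{prop:Family}
Let $U$ be almost complete. There are a connected regular scheme $B$ of finite
type over $\Z$, a smooth morphism $h\colon W\to B$ of finite type with
geometrically connected fibres, a section $\sigma$ of $h$, and a dominant
morphism $u\colon W\to U$ with the following properties.
\begin{enumerate}
\item The morphism $u\circ\sigma$ factors through a complete curve $C_0\to U$.
\item In case {\rm(a)}, $h$ is projective of relative dimension one.
\item In case {\rm(b)}, $B$ is open in the spectrum of a ring of integers, and
$W$ is the complement of a relative normal crossing divisor in a smooth proper
$B$-scheme. The fibre $W_b$ is almost complete for every $b\in B(\F)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Case (a).} We may assume that $U$ is quasi-projective. It suffices to
find a smooth connected projective curve over an algebraically closed
extension $\Omega$ of $k$, with a $k$-morphism to $U$ which sends one
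$\Omega$-point to the generic point and another to a closed point. Indeed,
these data spread out over a smooth $k$-subalgebra of $\Omega$, and the second
point gives $\sigma$. Then $u\circ\sigma$ is constant, and (1) follows from
Proposition~\ref{prop:Approx}.

By de Jong's theorem \cite[Theorem~4.1]{deJong}, a negative compactification
of $U$ has a smooth projective alteration in which the inverse image of the
boundary is a divisor. We apply Corollary~\ref{cor:L} to it and pass to a
geometric component. After replacing $U$ by its inverse image, we are in the
following situation over $\overline k$. We have $U=Y\setminus E$, where $Y$ is
smooth, connected and projective, and $E=\sum E_i$ is a reduced divisor. There
are an ample divisor $P$ and a divisor $L=P+\sum b_iE_i$ with $b_i\ge0$ and
$P^{d-2}\cdot L\cdot E_i=0$. After rescaling, we may assume that $P$ and $P-E$
are very ample.

Choose general $f_1,\dots,f_{d-2}\in H^0(Y,P)$. Their zero scheme $S_0$ is a
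smooth connected surface, and each $E_i\cap S_0$ is an irreducible curve on
which $L$ has degree zero. Let $g\in H^0(Y,P)$ have divisor $E+D$, where
$D\in|P-E|$ is general. Choose a closed point $x_0\in S_0\cap D\cap U$.
Consider the family
\[
S_t=\{f_1=t_1g,\ \dots,\ f_{d-2}=t_{d-2}g\},\qquad t\in\A^{d-2}.
\]
It is smooth with geometrically connected fibres over a neighbourhood of
$t=0$. Every member contains $x_0$, and $S_t\cap E$ does not depend on $t$.

Let $\Omega$ be an algebraic closure of the function field of $Y$, and let
$\xi\in U(\Omega)$ be the tautological point. The morphism
$(f_i/g)_i\colon Y\setminus\{g=0\}\to\A^{d-2}$ has a nonempty fibre of
dimension two, so it is dominant. Hence the image $\tau$ of $\xi$ lies over the
generic point. The surface $S_\tau\subset Y_\Omega$ is therefore smooth and
connected, and it contains $\xi$ and $x_0$.

The curve $S_\tau\cap E$ and the restriction of $L$ to it are defined over
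$\overline k$. By Lemma~\ref{lem:Contract}, $S_\tau\setminus E$ is the
complement of a finite set in a normal projective surface. Blow up this
surface at $\xi$ and $x_0$. A general hyperplane section of the blow-up is
smooth and connected, avoids the finite set, and meets both exceptional
curves. It is the curve we need.

\textbf{Case (b).} Let $X$ and $K$ be as in the proof of
Proposition~\ref{prop:Approx}, which provides a morphism
$C_0=\Spec\sO_M\to U$. We take $W=U\times_{\sO_K}B$ with its evident section,
where $B\subset C_0$ is a sufficiently small dense open. The normal crossing
compactification exists on the generic fibre by the theorems of Nagata and
Hironaka, and it spreads out. The scheme $X_K$ is geometrically integral and
$U_K$ is big in it. The same is then true for all fibres over a small $B$, and
Lemma~\ref{lem:AC} applies to them.
\end{proof}

The following observation lets us transfer information from $W$ to $U$.

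\begin{lem}\label{lem:Multi}
Let $W\to U$ be a dominant morphism of finite type between connected regular
schemes of finite type over $\Z$. There are a dense affine open $V\subset U$,
a connected Galois \'etale cover $T\to V$, a finite radicial surjection
$T'\to T$ and a $U$-morphism $T'\to W$. In particular, there are a
homomorphism $\pi_1(T)\to\pi_1(W)$ and maps $T(\F)\to W(\F)$ over $U$ which
are compatible with Frobenius classes.
\end{lem}
\begin{proof}
Embed the residue field of a closed point of the generic fibre in a finite
normal extension of the function field of $U$. Let $T'$ and $T$ be the
normalizations of a small $V$ in this extension and in its maximal separable
subextension. We have $\pi_1(T')=\pi_1(T)$, and $T'(\F)=T(\F)$ because $\F$ is
perfect.
\end{proof}

\section{Gluing representations along complete curves}\label{sec:Glue}
In this section, we shall prove Theorem~\ref{thm:Main-3}. We follow the plan
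of \cite[\S\S2--5]{Drinfeld}. Proposition~\ref{prop:Family} takes the place of
an elementary fibration, and Proposition~\ref{prop:Approx} that of Hilbert
irreducibility.

We fix a system $\Phi$ of rank $r$ on $U$ which is effective on all complete
curves. A semisimple representation of rank $r$ with traces in $\Lambda$ can
be defined over any extension of degree $r!$ by \cite[Lemma~2.7]{Drinfeld}. We
replace $\Lambda$ by such an extension. Every effective pull-back of $\Phi$ to
a normal connected scheme is then realized by a homomorphism to $\GL_r(\fo)$
which is semisimple over $\Lambda$. For a complete curve $C\to U$, we denote
such a homomorphism by $\rho_C$.

\subsection{Trivialization on a tower of covers}
We say that $\Phi$ is \emph{$\ell$-trivial} on a connected $U$-scheme $T$ if
for every $n\ge1$ there is an open normal subgroup $N_n\subset\pi_1(T)$ of
$\ell$-power index such that
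\[
\Phi_y\equiv(t-1)^r \pmod{\fm^n}\quad\text{for all } y\in T(\F)
\text{ with } F_y\in N_n .
\]

\begin{lem}\label{lem:Triv}
Let $h\colon W\to B$ be as in Proposition~\ref{prop:Family}, with $\ell$
invertible on $B$. Assume that $\Phi$ is effective on $W_b$ for every
$b\in B(\F)$. Then $\Phi$ is $\ell$-trivial on a connected Galois \'etale
cover $T$ of a dense affine open $V\subset U$ on which $\ell$ is invertible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Multi}, it suffices to make $\Phi$ $\ell$-trivial on $W$,
after replacing $W$ by a connected \'etale $W$-scheme. Let
$\rho_b\colon\pi_1(W_b)\to\GL_r(\fo)$ realize $\Phi$ on $W_b$. Put
$G=\GL_r(\fo/\fm)$. In case (b), we invert $|G|$ on $B$.

Let $\overline\eta$ be a geometric generic point of $B$. The group
$\pi_1(W_{\overline\eta})$ is topologically finitely generated, as
$W_{\overline\eta}$ is a projective curve or a smooth variety in
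characteristic zero. So the intersection of the kernels of all its continuous
homomorphisms to $G$ is open. After replacing $B$ by a connected \'etale
$B$-scheme, the corresponding cover extends to a finite \'etale cover
$W'\to W$ with geometrically connected fibres over $B$, and $\sigma$ lifts to
$W'$. In case (b), we can arrange that $W'$ also has a relative normal
crossing compactification.

The specialization map from $\pi_1(W_{\overline\eta})$ is surjective onto
$\pi_1(W_{\overline b})$ in case (a), and onto its tame quotient in case (b)
\cite[X~2.4 and XIII~2.10]{SGA1}. In case (b), every homomorphism to $G$
factors through the tame quotient. It follows that $\rho_b$ is trivial modulo
$\fm$ on $\pi_1(W'_{\overline b})$. After replacing $W$ by $W'$, we may thus
assume that $\rho_b(\pi_1(W_{\overline b}))$ is a pro-$\ell$ group for all
$b$.

Let $\Delta$ be the maximal pro-$\ell$ quotient of
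$\pi_1(W_{\overline\eta})$. By \cite[XIII~2.9, 4.3 and 4.4]{SGA1}, the group
$\pi_1(W)$ has a quotient $\Delta\rtimes\pi_1(B)$, split by $\sigma$. For
every geometric point $\overline b$, this identifies $\Delta$ with the maximal
pro-$\ell$ quotient of $\pi_1(W_{\overline b})$. Let $\rho_B$ be the pull-back
of $\rho_{C_0}$ to $\pi_1(B)$. Both $\Aut(\Delta)$ and $\GL_r(\fo)$ have open
pro-$\ell$ subgroups. After a finite \'etale base change, we may therefore
assume that the images of $\pi_1(B)$ in them are pro-$\ell$.

Let $\Delta_n$ be the intersection of the kernels of all continuous
homomorphisms $\Delta\to\GL_r(\fo/\fm^n)$. It is open and characteristic. Let
$\Gamma_n$ be the image of $\pi_1(B)$ in
$\Aut(\Delta/\Delta_n)\times\GL_r(\fo/\fm^n)$. We define $N_n$ as the kernel
of the map from $\pi_1(W)$ to the finite $\ell$-group
$(\Delta/\Delta_n)\rtimes\Gamma_n$.

Let $y\in W(\F)$ lie over $b$. In $\pi_1(W_b)$ we have
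$F_y=\delta F_{\sigma(b)}$ with $\delta\in\pi_1(W_{\overline b})$. If
$F_y\in N_n$, then $\delta$ maps into $\Delta_n$ and $F_b$ dies in $\Gamma_n$.
Thus $\rho_b(\delta)\equiv1$ and $\rho_B(F_b)\equiv1$ modulo $\fm^n$. It
follows that $\Phi_y\equiv\Phi_{\sigma(b)}\equiv(t-1)^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-3}}
We need the following result of Drinfeld
\cite[Lemma~5.1 and Corollary~5.2]{Drinfeld}, which builds on the work of
Wiesend and Kerz--Schmidt.

\begin{lem}\label{lem:Ram}
Let $U$ be a regular scheme of finite type over $\Z$ and $V\subset U$ a dense
open. Suppose that a Galois \'etale cover of $V$ does not extend to an \'etale
cover of $U$. Then there are a closed point $x\in U\setminus V$ and a tangent
line $l$ at $x$ with the following property. Let $C\to U$ be a morphism from a
connected regular curve of finite type over $\Z$ whose image meets $V$. If
$c\in C$ lies over $x$, with $k(c)=k(x)$ and tangent image $l$, then the
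pull-back of the cover is ramified at $c$.
\end{lem}

The ``only if'' part of the theorem is clear. We prove the converse first in
case (a) and then in case (b), by the same argument. The hypothesis of
Lemma~\ref{lem:Triv} holds in case (a) because the fibres of $h$ are complete
curves. It holds in case (b) by the theorem in case (a), once we invert $\ell$
on $B$. Let $T\to V$ be the cover which that lemma provides.

\textbf{Step 1.} Let $\Pi_1$ be the maximal pro-$\ell$ quotient of $\pi_1(T)$.
Let $\Pi$ be the quotient of $\pi_1(V)$ by the kernel of $\pi_1(T)\to\Pi_1$.
Since $H^1(T,\Z/\ell)$ is finite, $\Pi$ is topologically finitely generated
and the Frattini subgroup $\Pi_2$ of $\Pi_1$ is open. A closed subgroup of
$\Pi$ which surjects onto $\Pi/\Pi_2$ contains $\Pi_1$, and hence equals
$\Pi$.

Call a complete curve $C\to U$ \emph{full} if $C_V=C\times_UV$ is nonempty and
$\pi_1(C_V)\to\Pi$ is surjective. The curve in Proposition~\ref{prop:Approx}
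can always be chosen full. To see this, add to the $x_i$ some closed points of
$V$, in the same affine open, whose Frobenius classes exhaust the conjugacy
classes of $\Pi/\Pi_2$. They exist by the Chebotarev theorem. Then use the
fact that a proper subgroup of a finite group misses some conjugacy class.

\textbf{Step 2.} Let $C$ be full, and let $N$ be the kernel of
$\pi_1(C_V)\to\Pi$. For each $n$, the group $N$ lies in the inverse image of
$N_n\subset\pi_1(T)\subset\pi_1(V)$. This inverse image is the fundamental
group of a connected cover of $C_V$ which maps to $T$. By the Chebotarev
theorem for that cover, all its elements have characteristic polynomial
congruent to $(t-1)^r$ modulo $\fm^n$ under $\rho_C$. So $\rho_C(N)$ consists
of unipotent matrices. But $N$ is normal, so it acts semisimply. Kolchin's
theorem gives $\rho_C(N)=1$. Thus $\rho_C$ defines a representation of $\Pi$.

\textbf{Step 3.} The set of continuous homomorphisms $\Pi\to\GL_r(\fo)$ is an
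inverse limit of finite sets, so it is compact. For each closed point
$x\in V$, the equation $\det(t-\rho(F_x))=\Phi_x$ defines a closed subset. By
Steps~1 and~2, any finite number of these subsets have a common element. Hence
they all do. After semisimplification, we obtain a semisimple representation
$\rho$ of $\Pi$ which realizes $\Phi$ on $V$.

\textbf{Step 4.} Suppose that $\rho$ does not factor through $\pi_1(U)$. Then
Lemma~\ref{lem:Ram} applies to some finite quotient of its image and gives a
pair $(x,l)$. Choose a full curve $C$ through $x$ with tangent $l$. The
restrictions of $\rho$ and $\rho_C$ to $\pi_1(C_V)$ are semisimple and have
the same Frobenius polynomials, so they are isomorphic. The first is ramified
at a point over $x$ and the second is not. This contradiction shows that
$\rho$ is a representation of $\pi_1(U)$.

Finally, let $x\in U$ be any closed point, and choose a full curve $C$ through
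$x$ as in Proposition~\ref{prop:Approx}. The pull-back of $\rho$ is isomorphic
to $\rho_C$ on $C_V$, and hence on $C$. Therefore
$\det(t-\rho(F_x))=\Phi_x$. \qed

\section{Class field theory}\label{sec:CFT}
In this section, we shall prove Theorems~\ref{thm:Main-2}
and~\ref{thm:Main-1}. The first two subsections are to be read first in case
(a) and then in case (b). In the second reading, Theorem~\ref{thm:Main-2} is
available in case (a).

\subsection{Characters have finite order}
Theorem~\ref{thm:Main-3} applies to the characters of $\CH^c_0(U)$ of finite
order. These would not detect a divisible subgroup. We exclude such subgroups
by a density argument, adapted from the treatment of abelian covering data in
\cite{W1} and \cite{KeSc}.

\begin{lem}\label{lem:Finite}
Let $U$ be almost complete and let $\ell$ be any prime, possibly equal to the
characteristic. Then every homomorphism
$\chi\colon\CH^c_0(U)\to\Q_\ell/\Z_\ell$ has finite order.
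\end{lem}
\begin{proof}
For an $\F$-point $y$ of a $U$-scheme with image $x\in U$, we write
$\chi(y)=[\F:k(x)]\,\chi([x])$.

Take a family as in Proposition~\ref{prop:Family}. After shrinking $B$, we may
assume for all $n$ that $R^1h_*\Z/\ell^n$ is locally constant with finite
stalks and commutes with base change. In case (b), it suffices to invert
$\ell$. In case (a), $h$ is proper. We then make the constructible sheaves
$R^ih_*\Z/\ell$ locally constant for all $i$ and use induction on $n$.

Let $b\in B(\F)$. Theorem~\ref{thm:Main-2} is known for $W_b$. Hence the
pull-back of $\chi$ to $W_b$ is given by a class
$\chi_b\in H^1(W_b,\Q_\ell/\Z_\ell)$. Moreover, the last term of the exact
sequence
\[
0\to H^1(\F,\Q_\ell/\Z_\ell)\to H^1(W_b,\Q_\ell/\Z_\ell)\to
H^1(W_{\overline b},\Q_\ell/\Z_\ell)^{F_b}\to0
\]
is finite. Denote it by $I_b$.

Choose $T\to V$ as in Lemma~\ref{lem:Multi}, and a point $y_0\in T(\F_0)$ over
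some finite field $\F_0$. Let $b_0$ be its image in $B$, and choose $a$ with
$\ell^aI_{b_0}=0$. Let $\theta$ be the monodromy representation of
$R^1h_*\Z/\ell^{a+1}$, pulled back to $\pi_1(T)$.

Suppose that $y\in T(\F)$ has image $b$, and that $\theta(F_y)$ is conjugate
to $\theta(F_{y_0})$. Then $I_b[\ell^{a+1}]\cong I_{b_0}[\ell^{a+1}]$. So
$I_b$ has no element of order $\ell^{a+1}$, and $\ell^aI_b=0$. Thus
$\ell^a\chi_b$ comes from $\F$, which gives
$\ell^a\chi(y)=\ell^a\chi(\sigma(b))$. Now $\chi(\sigma(b))$ lies in the image
of $\Pic(C_0)$ under $\chi$, and this image is finite. Hence there is an
integer $N\ge1$ such that $N\chi(y)=0$ for all such $y$.

Let $x\in V$ be a closed point. Choose a curve $C$ as in
Proposition~\ref{prop:Approx} through $x$ and the image of $y_0$. The
pull-back of $\chi$ to $\Pic(C)$ is given by a character $\chi_C$ of
$\pi_1(C)$. The point $y_0$ lifts to an $\F_0$-point $y_0'$ of a connected
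component $C'$ of $C\times_UT$. By the Chebotarev theorem, $N\chi_C$ vanishes
on the open coset $F_{y'_0}\cdot\ker(\theta|_{\pi_1(C')})$. It therefore
vanishes on $\ker(\theta|_{\pi_1(C')})$. The image of this subgroup in
$\pi_1(C)$ has index at most $e=\deg(T/V)\cdot|{\rm im}\,\theta|$. We conclude
that $e!\,N\chi([x])=0$, where $e$ and $N$ do not depend on $x$.

Through any other closed point of $U$, Proposition~\ref{prop:Approx} gives a
curve $C$ which meets $V$. The character $e!\,N\chi_C$ kills the Frobenius
elements of $C\times_UV$, so it is zero. Hence $e!\,N\chi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-2}}
We first show that $\phi_U$ is injective. Let $0\ne\alpha\in\CH^c_0(U)$. There
are a prime $\ell$ and a homomorphism
$\chi\colon\CH^c_0(U)\to\Q_\ell/\Z_\ell$ with $\chi(\alpha)\ne0$. It has
finite order $n$ by Lemma~\ref{lem:Finite}. We view $\chi$ as taking values in
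$\mu_n\subset\Q_{\ell'}(\mu_n)^\times$, where $\ell'$ is a prime different
from the characteristic. The system $\Phi_x=t-\chi([x])$ is effective on
complete curves, by their class field theory. Theorem~\ref{thm:Main-3} gives a
continuous character $\widetilde\chi$ of $\pi_1(U)$ with
$\widetilde\chi(F_x)=\chi([x])$ for all $x$. It takes values in $\mu_n$ by the
Chebotarev theorem.

The value of $\widetilde\chi$ on the complex conjugation at a point of $U(\R)$
is a locally constant function of that point. It is trivial at the real points
of any curve $\Spec\sO_M\to U$, because $\widetilde\chi$ restricts there to a
character of the ideal class group. These points are dense in $U(\R)$ by
Proposition~\ref{prop:Approx}. So $\widetilde\chi$ factors through $\tpi(U)$,
and $\widetilde\chi\circ\phi_U=\chi$. Hence $\phi_U(\alpha)\ne0$.

We next prove finiteness, using the family of Proposition~\ref{prop:Family}.
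The kernel of $\pi_1^{\ab}(W)\to\pi_1^{\ab}(B)$ is finite by the theorems of
Katz and Lang \cite[Theorems~1 and~2]{KL}. These apply to a smooth surjection
with geometrically connected fibres over a normal connected base with finitely
generated function field, provided that this field has characteristic zero or
the morphism is proper. Hence $\sigma_*\pi_1^{\ab}(B)$ has finite index in
$\pi_1^{\ab}(W)$. The image of $\pi_1(W)$ in $\pi_1(U)$ is open by
Lemma~\ref{lem:Multi}. So $\pi_1^{\ab}(C_0)\to\pi_1^{\ab}(U)$ has finite
cokernel. It follows that $\pi_1^{\ab}(U)^0$ is finite in case (a), and that
$\pi_1^{\ab}(U)$ is finite in case (b).

The image of $\phi_U$ is dense by the Chebotarev theorem, which finishes case
(b). In case (a), write $\CH^c_0(U)=\CH^c_0(U)^0\oplus\Z z$ with
$\deg z\ne0$. The first summand is finite by injectivity. Density then gives
\[
\pi_1^{\ab}(U)=\phi_U(\CH^c_0(U)^0)+\widehat\Z\cdot\phi_U(z).
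\]
As $\widehat\Z$ is torsion-free, an element of degree zero must lie in
$\phi_U(\CH^c_0(U)^0)$. \qed

\subsection{The reciprocity law for Cartier curves}\label{sec:Cartier}
Let $X$ be as in Theorem~\ref{thm:Main-1}. We use the definition of
$\CH^{LW}_0(X)$ in \cite[\S2.1]{GK}, which needs neither a base field nor
quasi-projectivity. A \emph{Cartier curve} is a reduced closed subscheme
$C\subset X$ of pure dimension one, with no component in $X_\sing$, whose
ideal is generated by a regular sequence at each point of $C\cap X_\sing$. The
group $\CH^{LW}_0(X)$ is the quotient of $\sZ_0(X^o)$ by the cycles
$\divf(f)$. Here $f$ is an invertible rational function on a Cartier curve $C$
which is a unit at each point of $C\cap X_\sing$.

In \cite{GK}, the map $\phi_X$ is constructed by moving Cartier curves off the
singular locus with Bertini theorems. These are not available on $X$, so we
argue locally.

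We use Kato's reciprocity law \cite[Proposition~1.7]{Kato}. Let $A$ be a
two-dimensional excellent normal semi-local domain whose maximal ideals have
finite residue fields, and let $K$ be its fraction field. For each prime $\fp$
of height one, there is a residue map
$\partial_\fp\colon H^3(K,\Z/n(2))\to{\rm Br}(k(\fp))$. The law says that
\begin{equation}\label{eqn:Kato}
\sum_\fp\sum_w\inv_w(\partial_\fp\beta)=0\quad\text{for all }
\beta\in H^3(K,\Z/n(2)),
\end{equation}
where $w$ runs through the closed points of the normalization of $A/\fp$. In
characteristic $p$, the $p$-primary parts of the coefficients are the shifted
logarithmic de Rham--Witt sheaves. If $\chi\in H^1(A_\fp,\Z/n)$,
$a\in K^\times$ and $f\in A_\fp^\times$, then
$\partial_\fp(\chi\cup\{a,f\})=\ord_\fp(a)\,(\chi\cup f)$, up to a universal
sign.

\begin{prop}\label{prop:Rec}
The Frobenius map $\sZ_0(X^o)\to\tpi(X^o)$ factors through $\CH^{LW}_0(X)$.
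\end{prop}
\begin{proof}
Let $(C,f)$ be as above, and let $\chi\in H^1(X^o,\Z/n)$ be a character of
$\tpi(X^o)$. For each component $D$ of $C$, the local invariants of
$\chi\cup f\in{\rm Br}(k(D))$ add up to zero. They vanish at the archimedean
places. Up to sign, the places centred in $X^o$ contribute the value of $\chi$
on $\divf(f|_D)$. So it suffices to show, for each $x\in C\cap X_\sing$, that
\begin{equation}\label{eqn:local}
\sum_D\iota_D=0,\qquad\text{where}\quad
\iota_D=\sum_{v}\inv_v(\chi\cup f)
\end{equation}
and $v$ runs through the places of $k(D)$ centred at $x$.

Let $\mathfrak n$ be the maximal ideal of $\sO_{X,x}$, and let $I$ and $J$ be
the ideals of $C$ and $X_\sing$. Then $I+J$ is $\mathfrak n$-primary and
$\dim\sO_{X,x}/J\le d-2$. By prime avoidance, we can choose successively
$a_1,\dots,a_{d-1}\in I$ so that $a_i$ lies neither in
$\mathfrak nI+(a_1,\dots,a_{i-1})$ nor in any non-maximal prime which is
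minimal over $J+(a_1,\dots,a_{i-1})$. The $a_i$ are minimal generators of $I$,
so they form a regular sequence. The ring
$A=\sO_{X,x}/(a_1,\dots,a_{d-2})$ has pure dimension two, and its spectrum
meets $X_\sing$ only in $x$. Put $a=a_{d-1}$, so that $A/(a)=\sO_{C,x}$. Lift
$f$ to a unit of $A$.

Let $A_j$ be the normalizations of the reduced irreducible components of
$\Spec A$, and let $m_j$ be the multiplicities of these components. The
character $\chi$ is unramified at every prime of height one of $A_j$. We apply
\eqref{eqn:Kato} to $A_j$ and $\chi\cup\{a,f\}$. A prime $\fp$ with
$\ord_\fp(a)\ne0$ lies over the generic point of some component $D$ through
$x$. Local invariants are multiplied by local degrees in a field extension, so
we obtain
\[
\sum_D\ \sum_{\fp\subset A_j,\ \fp\mid D}
\ord_\fp(a)\,[k(\fp):k(D)]\,\iota_D=0 .
\]
Multiply by $m_j$ and sum over $j$. The coefficient of $\iota_D$ becomes the
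length of $A/(a)$ at the generic point of $D$, by
\cite[Lemma~A.2.7 and Example~1.2.3]{Fulton}. This length is one because $C$
is reduced. This proves \eqref{eqn:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-1}}
The map $\phi_X$ exists by Proposition~\ref{prop:Rec}. Let
$\nu\colon C\to X^o$ be a morphism from a complete curve. If $\nu$ is
constant, then $\nu_*\divf(f)=0$. Otherwise, $\nu(C)$ is a Cartier curve
disjoint from $X_\sing$, and $\nu_*\divf(f)$ is the divisor of the norm of
$f$. We thus get a factorization
\[
\phi_{X^o}\colon\CH^c_0(X^o)\twoheadrightarrow\CH^{LW}_0(X)
\xrightarrow{\ \phi_X\ }\tpi(X^o).
\]
The scheme $X^o$ is almost complete, so the composite is injective by
Theorem~\ref{thm:Main-2}. The first arrow is therefore an isomorphism, and it
preserves degrees in positive characteristic. Both assertions now follow from
Theorem~\ref{thm:Main-2}. \qed

\subsection{Necessity of the hypotheses}\label{sec:Nec}
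Theorem~\ref{thm:Main-1} fails without the condition $R_1$, as observed in
\cite[\S6.4]{GK}. For a cuspidal plane cubic $X$ over a finite field, the
group $\CH^{LW}_0(X)^0$ is finite. On the other hand, $X^o$ is the affine
line, so $\pi_1^{\ab}(X^o)^0$ is infinite.

For surfaces over a finite field, the hypothesis of Theorem~\ref{thm:Main-2}
is also necessary.

\begin{prop}
A smooth connected surface $U$ over a finite field is almost complete if and
only if $\CH^c_0(U)^0$ is finite.
\end{prop}
\begin{proof}
One implication is part of Theorem~\ref{thm:Main-2}. Suppose that
$\CH^c_0(U)^0$ is finite. For distinct closed points $x$ and $y$, some cycle
$m[x]-n[y]$ with $m,n>0$ is then a sum of principal divisors on proper curves
in $U$. Such a sum has degree zero on each connected component of the union of
these curves. Hence $x$ and $y$ lie on a connected proper curve in $U$. It
follows that $U$ contains connected proper curves with arbitrarily many
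components.

Let $Y$ be a smooth projective compactification of $U$. If the intersection
matrix of a connected curve is negative semidefinite, its kernel has rank at
most one. The number of components then exceeds the Picard number of $Y$ by at
most one. So some divisor on $Y$ supported in $U$ has positive
self-intersection. By the Hodge index theorem, the boundary divisors have a
negative definite intersection matrix. The last paragraph of the proof of
Corollary~\ref{cor:L} now gives a divisor $L$ to which
Lemma~\ref{lem:Contract} applies. Thus $U$ is big in a normal projective
surface, and it is almost complete by Lemma~\ref{lem:AC}.
\end{proof}

We do not know whether the ``if'' part remains true in higher dimension.

\end{document}
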